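\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lett}{\leq_{\mathrm{tt}}}

\title[Van Lambalgen's theorem between Schnorr and Martin-L\"of]{Van Lambalgen's theorem between Schnorr and Martin-L\"of randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

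\begin{document}

\begin{abstract}
Van Lambalgen's theorem holds for Martin-L\"of randomness and, by a theorem of Miyabe and Rute, for uniformly relative Schnorr randomness. We show that it fails for computable, partial computable and Kolmogorov-Loveland randomness under every relativization that is monotone with respect to truth-table reducibility. The same is true of every class between Kolmogorov-Loveland randomness and Church stochasticity. We also show that for every $A$ there is a $B$, Kolmogorov-Loveland random relative to $A$, such that $A\oplus B$ is not Church stochastic. This strengthens a theorem of Bauwens. It leads to an exact list of the standard hypotheses under which the conclusion of the Miyabe--Rute theorem can be raised from Schnorr to computable randomness.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Martin-L\"of randomness of a pair can be checked one half at a time.

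\begin{theorem}[van Lambalgen \cite{vL}]\label{thm:vL}
The join $A\oplus B$ is Martin-L\"of random exactly when $A$ is Martin-L\"of random and $B$ is Martin-L\"of random relative to $A$.
\end{theorem}

With the usual relativization, the ``$\Rightarrow$'' direction is false for Schnorr and for computable randomness \cite{MMNRS,Yu}. Miyabe and Rute, completing work of Miyabe \cite{Mi}, recovered the Schnorr case by admitting only those tests that are defined for every oracle. This is called uniform relativization.

\begin{theorem}[Miyabe and Rute \cite{MR}]\label{thm:MR}
The join $A\oplus B$ is Schnorr random exactly when $A$ is Schnorr random and $B$ is Schnorr random uniformly relative to $A$.
\end{theorem}

Rute \cite{Ru} extended this to noncomputable measures. We ask how far it extends to the notions between Schnorr and Martin-L\"of randomness. Miyabe and Rute conjectured that the ``$\Leftarrow$'' direction fails for computable randomness, and Bauwens \cite{Ba} confirmed this. His proof gives, for each computably random $A$, a sequence $B$ that is computably random relative to $A$ while $A\oplus B$ is not computably random.

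Bauwens's theorem rules out the usual and the uniform relativization of one notion. It leaves open that a third relativization might work, or that a stronger betting notion might. The strongest of the standard betting notions, Kolmogorov-Loveland (KL) randomness, was only recently separated from Martin-L\"of randomness, by Liu and Meng \cite{LM}. Our main theorem closes both possibilities.

\begin{definition}
A \df{monotone relativization} of a class $\cR\subseteq 2^\omega$ is a family $\langle \cR^A\rangle_{A\in 2^\omega}$ of subsets of $2^\omega$ such that $\cR^{A'}\subseteq\cR^{A}$ whenever $A\lett A'$. It \df{satisfies van Lambalgen's theorem} if for all $A$ and $B$,
\[ A\oplus B\in\cR \quad\Longleftrightarrow\quad A\in\cR \text{ and } B\in\cR^A. \]
\end{definition}

No effectivity or measurability is required of the family. The usual and the uniform relativizations are both monotone.

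A \df{predictor} is a total computable map $g\colon 2^{<\omega}\to\{0,1,\mathrm{pass}\}$. Call $Z$ \df{predictable} if there is a predictor $g$ such that $g(Z\rest n)\neq\mathrm{pass}$ for infinitely many $n$, and $g(Z\rest n)=Z(n)$ for all but finitely many of these $n$. A predictable sequence is not computably random, since one can stake half the capital on each prediction. It is not Church stochastic either, since one can select the bits predicted to be $0$, or those predicted to be $1$.

\begin{theorem}\label{thm:main}
Suppose that $\cR$ contains every KL-random sequence and no predictable sequence. Then no monotone relativization of $\cR$ satisfies van Lambalgen's theorem.
\end{theorem}

This applies to computable, partial computable, permutation, injection and KL-randomness, and to Church, Mises-Wald-Church and KL-stochasticity. To our knowledge it is new even for computable randomness. For the usual relativization we locate the failure at every single oracle.

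\begin{theorem}\label{thm:every}
For every $A\in 2^\omega$ there is a $B$ such that $B$ is KL-random relative to $A$ and $A\oplus B$ is predictable.
\end{theorem}

So the conclusion of Theorem~\ref{thm:MR} cannot be improved to computable randomness, however random $A$ is, even when $B$ is KL-random relative to $A$. It can be improved when $A$ is computably random and $B$ is Martin-L\"of random relative to $A$. Together these facts give a complete list.

\begin{theorem}\label{thm:table}
Let each of $\cR$ and $\cS$ be one of Schnorr, computable, partial computable, KL and Martin-L\"of randomness, relativized in the usual way. The implication
\[ A\in\cR \text{ and } B\in\cS^A \quad\Longrightarrow\quad A\oplus B \text{ is computably random} \]
holds if and only if $\cR$ is not Schnorr randomness and $\cS$ is Martin-L\"of randomness.
\end{theorem}

Section~\ref{sec:key} contains the key lemma, which produces KL-random sequences satisfying prescribed kinds of parity equations. Its plan is due to Liu and Meng \cite{LM}, who build on Petrovi\'c \cite{Pe}. One imposes equations with short descriptions on disjoint finite blocks, chosen so that a strategy either reads a whole block or leaves much of it unread. However, all but finitely many of their blocks lie on one side of any computable splitting \cite[Section~7]{KH}, and Theorem~\ref{thm:main} needs equations that couple the two halves. We therefore give a different and self-contained construction. It finds the blocks by merging intervals, and it needs neither their sparse lists nor their normalization of wagers.

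In Section~\ref{sec:KL} we deduce Theorem~\ref{thm:every}. Here we use Bauwens's idea of recording a late bit of $A$ in a choice between two harmless options for $B$.

In Section~\ref{sec:monotone} we prove Theorem~\ref{thm:main}. The counterexample uses one fixed linear map and works for almost every $A$.

In Section~\ref{sec:comp} we prove Theorem~\ref{thm:table}. One might hope that Theorem~\ref{thm:main} extends to every class strictly between Martin-L\"of and computable randomness. We end by showing that it does not, even for classes invariant under computable permutations.

\section{The key lemma}
\label{sec:key}

Let $\mu$ be the fair-coin measure on $2^\omega$. We regard bits as elements of $\F_2$ and call natural numbers \df{positions}. General background can be found in \cite{DH,Ni}. Throughout this section an oracle $O$ is fixed, and ``computable'' means computable from $O$.

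\begin{definition}
A \df{strategy} is a partial computable map whose domain is a prefix-closed set of binary strings, called \df{nodes}. It assigns to each node $w$ a position $\pos(w)$ and a rational $b(w)\in(-1,1)$, with $\pos(w)\neq\pos(w')$ whenever $w'$ is a proper prefix of $w$.

The \df{play} on $Z$ starts at the empty string with capital $1$. The \df{move} at a node $w$ reads $i=Z(\pos(w))$, multiplies the capital by the \df{factor} $1+(-1)^ib(w)$, and leads to $wi$. The play stops if it reaches a string that is not a node. The strategy \df{wins} on $Z$ if its capital tends to infinity. If no strategy wins on $Z$, then $Z$ is \df{KL-random relative to $O$}.
\end{definition}

The usual definition allows real stakes in $[-1,1]$ and asks only for unbounded capital. Rational approximation and the savings trick show that it gives the same class \cite{DH,MMNRS}.

We time the moves as follows. The move at $w$ is made at the least \df{stage} $t>\pos(w)$ that exceeds the stages of the proper prefixes of $w$ and the running time of the strategy on $w$. Thus the play through stage $t$ is computable from $Z\rest t$. Write $P(w)$ for the set of $Z$ whose play reaches $w$. It is obtained by prescribing $|w|$ bits of $Z$.

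For a strategy $s$ and a finite set $X$ of positions, let
\begin{align*}
H_s^t(X)&=\{Z : s \text{ has not read all of } X \text{ by the end of stage } t\},\\
H_s(X)&=\{Z : s \text{ never reads all of } X\}.
\end{align*}
The clopen sets $H^t_s(X)$ decrease to $H_s(X)$, and $H_s(X\cup X')=H_s(X)\cup H_s(X')$.

\subsection{Blocks and requests}

Cut $\N$ into consecutive intervals $I_0,I_1,\dots$ with $|I_n|=2(n^2+2)$. In $I_n$ choose, computably and without the oracle, distinct even positions
\[ z_n,\qquad f_n,\qquad x_{n,q,i}\quad(0\le i<q\le n). \]

\begin{definition}
An \df{atom} is a nonempty finite union of intervals $I_n$. A \df{block} of \df{rank} $q\geq1$ is a family $S=\langle X_v\rangle_{v\in\F_2^q}$ of disjoint atoms that use only intervals $I_n$ with $n\geq q$. We also write $S$ for the union of these atoms. The \df{checksum} of $S$ is the linear map $h_S\colon 2^\omega\to\F_2^q$ given by
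\[ h_S(Z)=\sum_{v\in\F_2^q}\Bigl(\sum_{x\in X_v}Z(x)\Bigr)v+\bigl(Z(x_{n,q,0}),\dots,Z(x_{n,q,q-1})\bigr), \]
where $I_n$ is the first interval of $X_0$.
\end{definition}

The first term hides the checksum from a strategy that misses many atoms. The second makes checksums of different ranks independent.

\begin{lemma}\label{lem:checksum}
Let $S$ be a block of rank $q$, and let $e_0,\dots,e_{q-1}$ be the standard basis of $\F_2^q$.
\begin{enumerate}
\item Suppose that $U\subseteq\N$ meets more than half of the atoms of $S$. Then under $\mu$, the vector $h_S(Z)$ is uniformly distributed and independent of the bits of $Z$ outside $U$.
\item For each $i<q$ there is a $u\in2^\omega$, supported on two even positions, such that $h_S(u)=e_i$, $h_{S'}(u)=0$ for all blocks $S'$ of rank other than $q$, and $u(f_m)=0$ for all $m$.
\item The indicator of $\{f_m,z_m\}$ has checksum $0$ for every block.
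\end{enumerate}
\end{lemma}

\begin{proof}
For $v\neq0$, flipping one bit in $X_v$ adds $v$ to the checksum. A set of more than $2^{q-1}$ vectors spans $\F_2^q$. So $h_S$ maps the sequences supported on $U$ onto $\F_2^q$, which gives (1).

Two positions in the same interval cancel in the first term of every checksum. This gives (3). It also gives (2), with $u$ the indicator of $\{x_{n,q,i},z_n\}$, where $I_n$ is the first interval of $X_0$.
\end{proof}

Fix a recursive function $\pi\colon\N\to\N$ that takes every value infinitely often.

\begin{definition}
A number $q\geq1$ is a \df{request} if the $\pi(q)$th oracle machine, run on input $q$ with oracle $O$, outputs a block $S_q$ of rank $q$ and two distinct vectors $y_q^0,y_q^1\in\F_2^q$. We write $h_q$ for the checksum of $S_q$.
\end{definition}

Given equations $h_S(Z)=y$ on pairwise disjoint blocks, the measure \df{defined by} them is the following product measure. On each block it is uniform on the solutions of the equation, and at all other positions it is a fair coin.

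\begin{lemma}[Key lemma]\label{lem:key}
Let $\iota$ be any function from the set of requests to $\{0,1\}$. There is an infinite set $Q$ of requests with pairwise disjoint blocks such that the measure $\nu$ defined by the equations
\[ h_q(Z)=y_q^{\iota(q)}\qquad(q\in Q) \]
has the following properties.
\begin{enumerate}
\item $\nu$-almost every $Z$ is KL-random relative to $O$.
\item If $q\notin Q$ is a request, then $h_q(Z)$ is uniformly distributed under $\nu$.
\item Under $\nu$, the even half and the odd half of $Z$ each have law $\mu$.
\end{enumerate}
\end{lemma}

\subsection{Finding the blocks}

A \df{reservoir} is a computable infinite sequence of atoms, each lying entirely to the left of the next. A reservoir $\cY$ is \df{drawn from} $\cX$ if each member of $\cY$ is a union of members of $\cX$. This relation is transitive.

The next lemma finds blocks on which strategies behave in an all-or-nothing way. A strategy that has not finished the block by a computable deadline is likely to miss any given atom of it forever. A strategy that misses part of the block is also likely to miss any given atom that we use later.

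\begin{lemma}\label{lem:merge}
Let $\lambda$ be a probability measure on $2^\omega$ whose values on clopen sets are computable as exact rationals. Let $k$ strategies, a reservoir $\cX$ and a rational $\varepsilon>0$ be given. There is a computable sequence $\langle W_q,t_q\rangle_{q\geq1}$, where $W_q$ is a block of rank $q$ whose atoms are unions of members of $\cX$ and $t_q>\max W_q$, with these properties.
\begin{enumerate}
\item For every $q$, every atom $X$ of $W_q$ and each given strategy $s$,
\[ \lambda\bigl(H_s^{t_q}(W_q)\setminus H_s(X)\bigr)\leq\varepsilon. \]
\item For all but finitely many $q$ there is a reservoir $\cX'$ drawn from $\cX$ such that, for every $X\in\cX'$ and each given strategy $s$,
\[ \lambda\bigl(H_s(W_q)\setminus H_s(X)\bigr)\leq\varepsilon. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $\{1,\dots,k\}\times2^\omega$, and write $|\cdot|$ for the product of counting measure and $\lambda$. Let $H(X)$ and $H^t(X)$ be the sets whose $s$th sections are $H_s(X)$ and $H_s^t(X)$. Put $\delta=\varepsilon/8$ and
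\[ \alpha=\sup_{\cY}\ \inf_{Y\in\cY}|H(Y)|\leq k, \]
where $\cY$ ranges over the reservoirs drawn from $\cX$. Fix such a $\cY$ with $|H(Y)|>\alpha-\delta$ for all $Y\in\cY$, and fix a rational $\beta\in(\alpha,\alpha+\delta)$. Then:
\begin{quote}
$(*)$ every reservoir drawn from $\cY$ has infinitely many members $Y$ with $|H(Y)|<\beta$.
\end{quote}
Otherwise a tail of that reservoir would contradict the definition of $\alpha$.

To define $W_q$, cut $\cY$ into consecutive groups of $2^q$ members. The unions of the groups form a reservoir drawn from $\cY$. By $(*)$, a search finds a group with union $W_q$ and a stage $t_q>\max W_q$ such that
\[ |H^{t_q}(W_q)|<\beta \]
and $W_q$ lies to the right of $I_q$ and of $W_1,\dots,W_{q-1}$. Index the members of the group by $\F_2^q$ to make $W_q$ a block, and put $G_q=H^{t_q}(W_q)$. For an atom $X$ of $W_q$ we have $H(X)\subseteq H(W_q)\subseteq G_q$. Hence
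\begin{equation}\label{eq:close}
|G_q|>\alpha-\delta,\qquad |G_q\setminus H(W_q)|\leq|G_q\setminus H(X)|<2\delta.
\end{equation}
This proves (1).

Call $q$ \emph{isolated} if $|G_q\setminus G_p|>6\delta$ for all but finitely many $p$. Suppose that infinitely many $q$ are isolated. The inequality is decidable, so we can compute $q_1<p_1<q_2<p_2<\cdots$ with $|G_{q_i}\setminus G_{p_i}|>6\delta$ for all $i$. The sets $W_{q_i}\cup W_{p_i}$ form a reservoir drawn from $\cY$. By \eqref{eq:close},
\[ |H(W_{q_i}\cup W_{p_i})|\geq|G_{q_i}\cup G_{p_i}|-4\delta>(\alpha-\delta)+6\delta-4\delta>\beta, \]
contrary to $(*)$.

So all but finitely many $q$ are not isolated. For such a $q$, let $\cX'$ consist of the sets $W_p$ with $|G_q\setminus G_p|\leq6\delta$. This is a reservoir drawn from $\cX$, and its members satisfy
\[ |H(W_q)\setminus H(W_p)|\leq|G_q\setminus G_p|+|G_p\setminus H(W_p)|\leq8\delta=\varepsilon.\qedhere \]
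\end{proof}

\subsection{Proof of the key lemma}

Number all strategies $s=1,2,\dots$. At step $j\geq1$ we will choose a request $q_j$, a deadline $T_j$, a reservoir $\cX_j$ and a rational weight $c_j>0$, with
\begin{equation}\label{eq:order}
T_{j-1}<q_j\leq\min S_{q_j}\leq\max S_{q_j}<T_j.
\end{equation}
We start with $T_0=0$ and $\cX_0=\langle I_n\rangle$. We call $S_{q_j}$ \emph{block $j$}, and we will take $Q=\{q_1,q_2,\dots\}$. Let $\nu_j$ be the measure defined by the first $j$ equations, so that $\nu_0=\mu$, and put $\nu_\infty=\nu$. By \eqref{eq:order}, the measures $\nu_j$ and $\nu$ agree on events determined by $Z\rest T_j$.

At a given point of a play, a block is \df{safe} if more than half of its atoms contain an unread position. An unsafe block never becomes safe again. Our measures are products over the blocks and the remaining positions, so Lemma~\ref{lem:checksum}(1) gives, for $0\le i\leq j\leq\infty$,
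\begin{equation}\label{eq:transfer}
\nu_i(P(w))=\nu_j(P(w))\quad\text{if all blocks $l$ with $i<l\leq j$ are safe at $w$.}
\end{equation}
Here ``at $w$'' refers to the moment when the play reaches $w$, before the move at $w$.

A move is \df{late for block $i$} if it is made after stage $T_i$, it reads a position of block $i$, and that block is unsafe after the move. This depends only on the node, not on the bit read there. Let $d_{s,j}(Z,t)$ be the product of the factors of those moves of $s$ on $Z$, through stage $t$, that are not late for any of the first $j$ blocks.

Consider a move at a node $w$ that is made after stage $T_j$ and is not late for any of the first $j$ blocks. It reads a position that either lies outside these blocks or lies in one that is still safe afterwards. In both cases $\nu_j(P(w0))=\nu_j(P(w1))$, by the product structure and Lemma~\ref{lem:checksum}(1). Therefore
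\begin{equation}\label{eq:fair}
\int d_{s,j}(Z,t)\,d\nu_j=\int d_{s,j}(Z,T_j)\,d\nu_j\qquad(t\geq T_j).
\end{equation}
The construction will keep bounded the quantity
\[ \Phi_j=\int\sum_{s\leq j}c_s\,d_{s,j}(Z,T_j)\,d\nu_j,\qquad\text{where }\Phi_0=0. \]

\medskip
\noindent\emph{Step $j$.}
Choose $c_j$ so that $c_j\int d_{j,j-1}(Z,T_{j-1})\,d\nu_{j-1}\leq2^{-j}$. Apply Lemma~\ref{lem:merge} to $\nu_{j-1}$, the first $j$ strategies, $\cX_{j-1}$ and $\varepsilon_j=4^{-j}/j$. This gives a sequence $\langle W_q,t_q\rangle$. Consider any $q>T_{j-1}$, so that $W_q$ lies beyond the earlier blocks.

For $s\leq j$, let $E_{s,q}$ be the event that, at the end of stage $t_q$, strategy $s$ has made $W_q$ unsafe but has not read all of it. Each $Z\in E_{s,q}$ lies in $H_s^{t_q}(W_q)\setminus H_s(X)$ for at least half of the atoms $X$ of $W_q$. Averaging Lemma~\ref{lem:merge}(1) over the atoms gives $\nu_{j-1}(E_{s,q})\leq2\varepsilon_j$. Put
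\[ F_q(Z)=\sum_{s\leq j}\bigl(c_s\,d_{s,j-1}(Z,t_q)+2^j\mathbf 1_{E_{s,q}}(Z)\bigr). \]
By \eqref{eq:fair} and the choice of $c_j$,
\[ \int F_q\,d\nu_{j-1}\leq\Phi_{j-1}+3\cdot2^{-j}. \]

The checksum of $W_q$ is uniform under $\nu_{j-1}$. So this integral is the average of the $2^q$ conditional expectations of $F_q$ given $h_{W_q}(Z)=y$. These are nonnegative rationals, computable from $q$ and $y$. Let $y^0,y^1$ be the two vectors with the smallest conditional expectations, breaking ties lexicographically. Both expectations are at most $2^q/(2^q-1)$ times the average. For large $q$ they are thus at most $\Phi_{j-1}+4\cdot2^{-j}$.

The map $q\mapsto(W_q,y^0,y^1)$, for $q>T_{j-1}$, is computable, since the noneffective choices made so far amount to finitely many numbers and indices. Let $e$ be an index for it. Choose $q_j>T_{j-1}$ with $\pi(q_j)=e$, large enough that the last bound and Lemma~\ref{lem:merge}(2) both hold. Then $q_j$ is a request with $S_{q_j}=W_{q_j}$. Put $T_j=t_{q_j}$, and let $\cX_j$ be the reservoir given by Lemma~\ref{lem:merge}(2). Then \eqref{eq:order} holds.

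Write $E_s^j$ for the event $E_{s,q_j}$ of this step. No move through stage $T_j$ is late for block $j$, so $d_{s,j}(Z,T_j)=d_{s,j-1}(Z,T_j)$. Whichever value $\iota(q_j)$ takes, we obtain
\begin{equation}\label{eq:potential}
\Phi_j+2^j\sum_{s\leq j}\nu_j(E_s^j)\leq\Phi_{j-1}+4\cdot2^{-j}\leq4,
\end{equation}
where the last inequality follows by induction. This ends the construction.

\begin{claim}
Each strategy makes only finitely many late moves, $\nu$-almost surely.
\end{claim}

\begin{proof}[Proof of claim]
Fix a strategy $s$. For $j\geq s$ consider the events $K_j\subseteq D_j\subseteq N_j$ defined by
\begin{itemize}
\item[$K_j$:] block $j$ is safe throughout the play;
\item[$D_j$:] block $j$ is safe at the end of stage $T_j$;
\item[$N_j$:] block $j$ has an unread position at the end of stage $T_j$.
\end{itemize}
We first show that
\begin{equation}\label{eq:two}
\nu_{j-1}(N_j\setminus K_j)\leq2\varepsilon_j,\qquad
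\nu_{j-1}(K_j\setminus K_{j+1})\leq2\varepsilon_j.
\end{equation}
If $Z\notin K_j$, then $Z\notin H_s(X)$ for at least half of the atoms $X$ of block $j$. So the first bound follows by averaging Lemma~\ref{lem:merge}(1). For the second, note that $K_j\subseteq H_s(S_{q_j})$. Each atom $X$ of block $j+1$ contains a member of $\cX_j$, so $\nu_{j-1}(K_j\setminus H_s(X))\leq\varepsilon_j$ by Lemma~\ref{lem:merge}(2). Now average over the atoms of block $j+1$.

Let $V_j=D_j\setminus\bigcap_{i\geq j}K_i$. On $V_j$ there is a first move that makes some block $i\geq j$ unsafe. It comes after stage $T_j$, because block $j$ is safe until then and the later blocks are untouched until then. Hence $V_j$ is the disjoint union of the sets $P(w)$, where $w$ ranges over the nodes at which these first moves are made. All blocks $i\geq j$ are safe at such a node. By \eqref{eq:transfer}, $\nu(V_j)=\nu_{j-1}(V_j)$.

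Next, with $L_{j,i}=(K_j\cap\dots\cap K_i)\setminus K_{i+1}$, we have
\[ V_j\subseteq(N_j\setminus K_j)\cup\bigcup_{i\geq j}L_{j,i}. \]
The event $L_{j,i}$ is the pointwise limit, as $t\to\infty$, of the same event for the play cut off after stage $t$. Each cut-off event is a finite disjoint union of sets $P(w)$ with blocks $j,\dots,i$ safe at $w$. By \eqref{eq:transfer}, dominated convergence and \eqref{eq:two},
\[ \nu_{j-1}(L_{j,i})=\nu_{i-1}(L_{j,i})\leq\nu_{i-1}(K_i\setminus K_{i+1})\leq2\varepsilon_i. \]
Thus $\nu(V_j)\leq2\varepsilon_j+2\sum_{i\geq j}\varepsilon_i$, which is summable in $j$.

A move can be late for block $j$ only on the event
\[ N_j\setminus K_j\subseteq(N_j\setminus D_j)\cup V_j=E_s^j\cup V_j. \]
By \eqref{eq:potential}, $\nu(E_s^j)=\nu_j(E_s^j)\leq4\cdot2^{-j}$. By the Borel-Cantelli lemma, almost surely only finitely many blocks see a late move. Each block is finite, so the claim follows.
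\end{proof}

We can now prove (1). By \eqref{eq:potential}, $\int d_{s,j}(Z,T_j)\,d\nu\leq4/c_s$ for all $j\geq s$. Fatou's lemma gives
\[ \liminf_j d_{s,j}(Z,T_j)<\infty\qquad\text{for $\nu$-almost every $Z$.} \]
The number $d_{s,j}(Z,T_j)$ is the capital of $s$ at stage $T_j$ with the factors of the late moves removed. These factors are positive, and almost surely there are only finitely many. So almost surely $s$ does not win. There are countably many strategies, and (1) follows.

For (2), let $q\notin Q$ be a request and let $i<q$. Take $u$ from Lemma~\ref{lem:checksum}(2) for the block $S_q$. The map $Z\mapsto Z+u$ preserves all the equations, hence preserves $\nu$, and it adds $e_i$ to $h_q(Z)$. So the law of $h_q(Z)$ is translation invariant, and therefore uniform.

For (3), every atom contains both even and odd positions. By Lemma~\ref{lem:checksum}(1), conditioning on the checksum of a block changes neither the law of its even bits nor the law of its odd bits. The key lemma is proved. \qed

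\section{Van Lambalgen's theorem for Kolmogorov-Loveland randomness}
\label{sec:KL}

A predictor cannot wait for a computation to halt, so we put the requests on a schedule. At each time $t$, consider the requests $q<t$ not yet announced whose computations halt within $t$ steps, use only $O\rest t$, and have $S_q\subseteq[0,t)$. If there are any, \df{announce} the least one.

Each request $q$ is announced at exactly one time $a(q)$. From $O\rest t$ one can compute which request, if any, is announced at time $t$, together with its output. The algorithm for this does not depend on $O$ and halts on every finite string.

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Apply the key lemma with $O=A$ and $\iota(q)=A(a(q))$, obtaining $Q$ and $\nu$. Then $\nu$-almost every $B$ is KL-random relative to $A$.

Define a predictor for $A\oplus B$ as follows. Just before the bit $A(t)$, it has seen $A\rest t$ and $B\rest t$. If a request $q$ is announced at time $t$, it computes $h_q(B)$, which is possible because $S_q\subseteq[0,t)$. If $h_q(B)=y_q^i$ for some $i\in\{0,1\}$, it predicts $i$. In all other cases it passes. This predictor is total and uses no oracle.

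For $q\in Q$ we have $h_q(B)=y_q^{A(a(q))}$ almost surely, so $q$ yields a correct prediction. A request $q\notin Q$ yields a prediction with probability $2^{1-q}$, by Lemma~\ref{lem:key}(2). By the Borel-Cantelli lemma, almost surely only finitely many requests outside $Q$ yield predictions. Hence $A\oplus B$ is predictable for $\nu$-almost every $B$.
\end{proof}

\begin{remark}
Merkle et al.\ \cite{MMNRS} proved that $A\oplus B$ is KL-random if and only if each half is KL-random relative to the other. Theorem~\ref{thm:every} shows that this symmetric statement has no one-sided form, even when $A$ is Martin-L\"of random. In that case the join we construct is still Schnorr random, by Theorem~\ref{thm:MR}. The predictions are too sparse to give a computable rate of success.
\end{remark}

\section{Monotone relativizations}
\label{sec:monotone}

We now apply the key lemma to the pair as a whole, so that each equation relates a checksum of $A$ to a checksum of $B$. A strategy that reads bits of $A\oplus B$ cannot profit from this. But a truth-table reduction can reveal the checksum of $A$ after the equation has been announced, and then a predictor can.

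\begin{theorem}\label{thm:map}
There is a total computable, $\F_2$-linear, measure-preserving map $\Gamma\colon2^\omega\to2^\omega$ with the following property. For almost every $A$ there is a $B$ such that $A\oplus B$ is KL-random and $\Gamma(A)\oplus B$ is predictable. Moreover, $B$ may be required to lie in any given set of measure one.
\end{theorem}

\begin{proof}
Let $O=\varnothing$, and write $0$ for the zero sequence. If the request $q$ is announced at time $t$, let the bits of $\Gamma(A)$ at the positions
\[ t^2,\ t^2+1,\ \dots,\ t^2+q-1 \]
be the coordinates of $h_q(A\oplus0)$. Since $q<t$, these ranges are disjoint for different $t$. At every other position $m$, let $\Gamma(A)(m)=(A\oplus0)(f_m)$. The map $\Gamma$ is total, computable and linear.

Different requests have different ranks. So by parts (2) and (3) of Lemma~\ref{lem:checksum}, every sequence with exactly one nonzero bit is in the range of $\Gamma$. Any finite list of output bits is therefore a surjective linear function of finitely many input bits. Hence $\Gamma$ preserves $\mu$.

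Apply the key lemma with $\iota=0$, and let $A\oplus B$ have law $\nu$. Almost surely $A\oplus B$ is KL-random. We define a predictor for $\Gamma(A)\oplus B$. Suppose that $q$ is announced at time $t$. Just before the bit $\Gamma(A)(t^2+q-1)$, the predictor has seen the first $q-1$ coordinates of $h_q(A\oplus0)$. It has also seen $B\rest t$, which determines $h_q(0\oplus B)$. So it knows the first $q-1$ coordinates of
\[ h_q(A\oplus B)=h_q(A\oplus0)+h_q(0\oplus B). \]
If they agree with those of $y_q^0$, it predicts the bit that makes the last coordinate agree as well. In all other cases it passes.

Almost surely, every $q\in Q$ yields a correct prediction. A request $q\notin Q$ yields a prediction with probability $2^{1-q}$, by Lemma~\ref{lem:key}(2). So $\Gamma(A)\oplus B$ is almost surely predictable.

Finally, $A$ and $B$ each have law $\mu$, by Lemma~\ref{lem:key}(3). Thus $B$ lies almost surely in the given set of measure one, which we may take to be Borel. The set of $A$ that have a suitable $B$ is analytic, hence measurable. It contains the even half of $\nu$-almost every sequence, so it has measure one.
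\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\langle\cR^A\rangle$ is monotone and satisfies van Lambalgen's theorem. Since $\Gamma$ preserves measure, we can take $A$ and $B$ as in Theorem~\ref{thm:map} with $\Gamma(A)$ Martin-L\"of random. Then $A\oplus B$ and $\Gamma(A)$ are KL-random, so both are in $\cR$.

The ``$\Rightarrow$'' direction gives $B\in\cR^A$. Since $\Gamma(A)\lett A$, monotonicity gives $B\in\cR^{\Gamma(A)}$. The ``$\Leftarrow$'' direction now gives $\Gamma(A)\oplus B\in\cR$. But this sequence is predictable.
\end{proof}

\begin{remark}
The proof shows that for almost every $A$ the equivalence fails at one of the two oracles $A$ and $\Gamma(A)$. Restricting attention to highly random oracles therefore does not restore it.

Theorem~\ref{thm:map} also gives a KL-random sequence whose halves are both Martin-L\"of random, with neither half Martin-L\"of random relative to the other. Indeed, if $A\oplus B$ were Martin-L\"of random, so would be its image $\Gamma(A)\oplus B$. Merkle et al.\ \cite{MMNRS} proved that one half of a KL-random sequence is always Martin-L\"of random. We see that ``relative to the other half'' cannot be added to their conclusion.
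\end{remark}

\section{Van Lambalgen's theorem for computable randomness}
\label{sec:comp}

The positive part of Theorem~\ref{thm:table} is an effective form of the averaging argument of Buss and Minnes \cite{BM}; see also \cite{BDS}.

\begin{proposition}\label{prop:positive}
If $A$ is computably random and $B$ is Martin-L\"of random relative to $A$, then $A\oplus B$ is computably random.
\end{proposition}

\begin{proof}
Suppose that a computable martingale $d$ is unbounded on $A\oplus B$. We may assume that $d$ is rational-valued with initial capital $1$. Let $d_k$ be $d$ stopped when it first reaches $4^k$ or more. Then $d^*=\sum_{k\geq1}2^{-k}d_k$ is a computable martingale, and so is
\[ D(\sigma)=2^{-|\sigma|}\sum_{|\tau|=|\sigma|}d^*(\sigma\oplus\tau). \]
Since $A$ is computably random, there is an integer $c$ with $D(A\rest n)\leq c$ for all $n$.

Let $U_k$ be the set of $Y$ such that $d$ reaches $4^k$ along $A\oplus Y$. If this happens within the first $2n$ bits, then $d^*(A\rest n\oplus Y\rest n)\geq2^k$. By Markov's inequality such $Y$ have measure at most $c2^{-k}$, for every $n$. Hence $\mu(U_k)\leq c2^{-k}$. The sets $U_k$ are uniformly effectively open relative to $A$, and they all contain $B$. So $B$ is not Martin-L\"of random relative to $A$.
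\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
The five notions are listed in increasing order of strength. If $\cS$ is not Martin-L\"of randomness, apply Theorem~\ref{thm:every} to a Martin-L\"of random $A$. If $\cR$ is Schnorr randomness, take an $A$ that is Schnorr random but not computably random \cite{DH}. Then no $A\oplus B$ is computably random. In the remaining cases Proposition~\ref{prop:positive} applies.
\end{proof}

We do not know whether $A\oplus B$ must be KL-random when $A$ is KL-random and $B$ is Martin-L\"of random relative to $A$.

\subsection{Remark on classes close to Martin-L\"of randomness}

In Theorem~\ref{thm:main}, it is not enough to assume that $\cR$ properly contains the Martin-L\"of random sequences. In the rest of the paper ``random'' means Martin-L\"of random.

A \df{splitting} of a sequence is the pair of its subsequences along an infinite, coinfinite computable set and along the complement of that set. Let $\mathcal Q$ be the class of computably random sequences such that, in every splitting, one part is random relative to the other. Computable randomness is invariant under computable permutations of the positions \cite{BMRSS}, and hence so is $\mathcal Q$.

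\begin{proposition}\label{prop:example}
The class $\mathcal Q$ properly contains the random sequences. It has a monotone relativization that satisfies van Lambalgen's theorem, namely
\[ \mathcal Q^A=\{B : A'\oplus B\in\mathcal Q\text{ for some }A'\text{ with }A\lett A'\}. \]
\end{proposition}

\begin{proof}
Random sequences are in $\mathcal Q$ by Theorem~\ref{thm:vL}, and the family is monotone by definition. We need three facts. The third is a truth-table analogue of a theorem of Miller and Yu \cite{MY}.

(a) \emph{If $X\oplus Y\in\mathcal Q$, then $X,Y\in\mathcal Q$.} Both are computably random. Given a splitting $X_0,X_1$ of $X$, split $X\oplus Y$ into $X_0$ and the rest. One of these is random relative to the other, and so the same holds for $X_0$ and $X_1$. The argument for $Y$ is symmetric.

(b) \emph{If $X\in\mathcal Q$ and $Y$ is random relative to $X$, then $X\oplus Y\in\mathcal Q$.} The join is computably random by Proposition~\ref{prop:positive}. A splitting of it cuts $X$ into $X_0,X_1$ and $Y$ into $Y_0,Y_1$. Count finite pieces as random, and omit them from joins. Number the sides so that $X_0$ is random relative to $X_1$. By Theorem~\ref{thm:vL} relative to $X_1$, the join of $X_0$, $Y_0$ and $Y_1$ is random relative to $X_1$. By the same theorem, $X_0\oplus Y_0$ is random relative to $X_1\oplus Y_1$, as required.

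(c) \emph{If $A'$ is random relative to $B$, and $A\lett A'$ is computably random, then $A$ is random relative to $B$.} Write $A=\Psi(A')$ with $\Psi$ total computable. The computable martingale $\sigma\mapsto2^{|\sigma|}\mu(\Psi^{-1}[\sigma])$ stays below some integer $c$ along $A$. Suppose that a Martin-L\"of test relative to $B$ covers $A$, and present its levels by prefix-free sets of strings. Keep only the strings $\sigma$ with $\mu(\Psi^{-1}[\sigma])<c2^{-|\sigma|}$, and take preimages under $\Psi$. The $k$th level now has measure at most $c2^{-k}$ and contains $A'$, a contradiction.

The ``$\Rightarrow$'' direction follows from (a). For the other direction, let $A\in\mathcal Q$, $A\lett A'$ and $A'\oplus B\in\mathcal Q$. Then $B\in\mathcal Q$ by (a). Either $B$ is random relative to $A'$, and hence to $A$, or $A'$ is random relative to $B$, and hence so is $A$ by (c). In both cases (b) and permutation invariance give $A\oplus B\in\mathcal Q$.

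It remains to find a member of $\mathcal Q$ that is not random. Choose infinite computable sets $C_1\supseteq C_2\supseteq\cdots$ such that $C_j$ is contained in, or disjoint from, the $j$th computable set. List the positive rational-valued computable martingales as $d_1,d_2,\dots$. Starting from $\lambda_0=\mu$ and $n_0=0$, we obtain $\lambda_j$ from $\lambda_{j-1}$ by prescribing the bits on a finite set $F_j\subseteq C_j\cap[n_{j-1},n_j)$.

Choose a rational $c_j>0$ with $c_j\int d_j(Z\rest n_{j-1})\,d\lambda_{j-1}\leq2^{-j}$. Given $r$, let $F$ consist of the first $r$ elements of $C_j\cap[n_{j-1},\infty)$, and put $n=\max F+1$. Let $y\in2^F$ be the first assignment that minimizes the conditional $\lambda_{j-1}$-expectation of $\sum_{s\leq j}c_sd_s(Z\rest n)$ given $Z\rest F=y$. The pair $(F,y)$ is computable from $r$. So for large $r$ its prefix-free complexity satisfies $K(F,y)\leq r-j$. Fix such an $r$, put $F_j=F$ and $n_j=n$, and prescribe $y$ on $F_j$.

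The bits from $n_{j-1}$ on are fair under $\lambda_{j-1}$, and a minimum is at most an average. By induction, the limit measure $\lambda$ therefore satisfies
\[ \int\sum_{s\leq j}c_sd_s(Z\rest n_j)\,d\lambda\leq1\qquad\text{for all }j. \]
By Fatou's lemma, almost surely no $d_s$ tends to infinity, so $\lambda$-almost every $Z$ is computably random. Almost every $Z$ also fails the Martin-L\"of test whose $j$th level is the union of the sets $\{Z:Z\rest F=y\}$ with $K(F,y)\leq|F|-j$.

Finally, in each splitting one side meets $\bigcup_jF_j$ in a finite set. Apart from finitely many bits, that side consists of fair coins independent of the other side. So it is almost surely random relative to the other side. There are countably many splittings, and hence $\lambda$-almost every $Z$ is a nonrandom member of $\mathcal Q$.
\end{proof}

\end{document}
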